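\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,times,mathrsfs,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{org}{Organization}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\FL}{\operatorname{fill}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Optimal length bounds for spheres of paths]{Length bounds of optimal growth for spheres of paths on manifolds with Ricci curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

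\begin{abstract}
Consider a closed Riemannian $n$-manifold of diameter $d\le D$ and volume at least $v$, on which closed curves of length at most $2d$ contract through closed curves of length at most $cd$. Assuming $\sec\ge-1$, Beach, Contreras Peruyero, Rotman and Searle showed that every $l$-sphere of paths between two given points is homotopic to a sphere of paths of length at most $l\exp(c\exp G(n,v,D))$. We show that $\Ric\ge-(n-1)$ suffices, and we lower the bound to
$C(n)\,l\,(1+cD)^2e^{(n-1)(c+4)D/2}(1+\log^+(1/v))$.
In every dimension $n\ge4$ we construct manifolds with $|\sec|\le1$ and volume at least $1$ on which length $l\,e^{\alpha(n)cD}$ does not suffice for any $l\ge 1$. The joint dependence on $l$, $c$ and $D$ is therefore optimal up to the constant in the exponent.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of J.-P. Serre \cite{serre}, two points $p,q$ of a closed Riemannian manifold $M$ are always joined by infinitely many geodesics. A. Schwarz \cite{schwarz} showed that the length of the $m$th one grows at most linearly in $m$. For simply connected $M$, M. Gromov \cite{gromov} showed that the $l$-dimensional homology of the path space is carried by paths of length at most $C(M)l$. These results lead one to ask how short a family of paths can be made by a homotopy, in terms of the geometry of $M$. A. Nabutovsky and R. Rotman \cite{NR} gave an answer in terms of the diameter and the length needed to shorten loops \emph{with the base point fixed}.

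A contraction in which the base point may move carries much less information. G. Chambers and Rotman \cite{CR} studied how to convert such a free contraction into a based one on a surface. M. Bridson and T. Riley \cite{BR} found loops in a finitely presented group for which the conversion has exponential cost. I. Beach, H. Contreras Peruyero, Rotman and C. Searle \cite{BCRS} carried out the conversion in the class $\mathscr M_{-1,v}^D(n)$ of closed $n$-manifolds with $\sec\ge-1$, $\vol\ge v$ and $\diam\le D$.

To state their result, let $\Omega_{p,q}M$ be the space of piecewise smooth paths from $p$ to $q$ with the sup metric, and let $\Omega^L_{p,q}M$ consist of the paths of length at most $L$. Write $d=\diam(M)$ and consider the condition
\begin{itemize}
\item[$(\mathrm C_c)$] every closed curve of length at most $2d$ is freely homotopic to a point through closed curves of length at most $cd$.
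\end{itemize}
It implies that $c\ge2$ and that $M$ is simply connected. The main theorem of \cite{BCRS} says that if $M\in\mathscr M_{-1,v}^D(n)$ is analytic and satisfies $(\mathrm C_c)$, then every map $S^l\to\Omega_{p,q}M$ is homotopic to a map into $\Omega_{p,q}^LM$ with $L=l\exp(c\exp G(n,v,D))$. Here we include the factor $l$ that appears in \cite[Theorem 6.1]{BCRS}. The estimate behind this bound \cite[Remark 2.3 and Lemma 4.3]{BCRS} is doubly exponential in $D$, and exponential in $v^{-2}$ for small $v$.

Our aim is to find the true order of growth of $L$. Let $V_\kappa(R)$ be the volume of a ball of radius $R$ in the simply connected $n$-dimensional space of constant curvature $-\kappa^2$.

\begin{Thm}\label{upper}
Let $M$ be a closed Riemannian manifold of dimension $n\ge2$ and diameter $d$ that satisfies $(\mathrm C_c)$ and $\Ric\ge-(n-1)\kappa^2$, where $\kappa\ge0$. Put $r=(c/2+2)d$ and $R=(n+1)r$. Then for all $p,q\in M$ and every finite simplicial complex $Q$ of dimension $l$, each continuous map $Q\to\Omega_{p,q}M$ is homotopic to a map into $\Omega_{p,q}^LM$, where
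$$L=34\,(l+1)\,R\,e^{(n-1)\kappa r}\log\frac{V_\kappa(R)}{\vol(M)}.$$
\end{Thm}

Since $V_1(R)\le C(n)e^{(n-1)R}$ and $V_0(R)=C(n)R^n$, we obtain the following.

\begin{Cor}\label{cor}
Suppose that $M$ satisfies $(\mathrm C_c)$, $\vol(M)\ge v$ and $d\le D$, and let $l\ge1$. If $\Ric\ge-(n-1)$, one may take
$$L=C(n)\,l\,(1+cD)^2\,e^{(n-1)(c+4)D/2}\,\bigl(1+\log^+(1/v)\bigr).$$
If $\Ric\ge0$, one may take $L=C(n)\,l\,cd\,\bigl(1+\log^+(c^nd^n/v)\bigr)$.
\end{Cor}

The remaining exponential cannot be removed, even under a two-sided bound on the sectional curvature.

\begin{Thm}\label{lower}
For each $n\ge4$ there are positive constants $\alpha,c_0,D_0$ with the following property. Call a pair $(c,D)$ \emph{realized} if there is a closed, simply connected, analytic Riemannian $n$-manifold $M$ such that
\begin{itemize}
\item $|\sec|\le1$, $\vol(M)\ge1$, $\diam(M)=D$, and $(\mathrm C_c)$ holds;
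\item for all $p,q\in M$ and all $l\ge1$, some map $S^l\to\Omega_{p,q}M$ is not homotopic to a map into $\Omega_{p,q}^LM$ with $L=l\,e^{\alpha cD}$.
\end{itemize}
Then:
\begin{enumerate}
\item[(i)] Every pair with $D\ge D_0$ and $c_0\le c\le\exp(e^{\alpha D})$ is realized.
\item[(ii)] For every computable $\phi:\mathbb N\to\mathbb N$ and every sufficiently large integer $D$, some pair $(c,D)$ with $c\ge\phi(D)$ is realized.
\end{enumerate}
\end{Thm}

Thus for $n\ge4$, and throughout the range in (i), the best $L$ for the class $\mathscr M_{-1,1}^D(n)$ satisfies
$$l\,e^{\alpha(n)cD}\le L\le l\,e^{C(n)cD}.$$
By (ii), no bound $l\,F(D)e^{\alpha'cD}$ with $\alpha'<\alpha$ can hold with $F$ computable. In particular, the dependence on $c$ cannot be made subexponential at the price of a computable factor in $n$, $v$ and $D$. We do not determine the best constant in the exponent or the order of growth in dimension three. Nor do we decide whether the factor $1+\log^+(1/v)$ can simply be deleted from Corollary \ref{cor}.

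\begin{org}
Section \ref{s2} contains notation and an outline of both proofs. Section \ref{s3} converts free contractions into based ones, and Section \ref{s4} uses based contractions to shorten families of paths. The examples are built as group presentations in Section \ref{s5} and are turned into manifolds in Section \ref{s6}. Both theorems are proved in Section \ref{s7}.
\end{org}

\section{Preliminaries and Main Ideas}\label{s2}

Manifolds are connected. We write $|\gamma|$ for the length of a path, $\bar\gamma$ for its reverse and $*$ for concatenation, and we suppress reparametrizations. Any compact family of paths can be deformed into a family of broken geodesics, with a common subdivision and edges much shorter than the injectivity radius, without moving endpoints or increasing lengths (see \cite[\S16]{milnor}). We call such broken geodesics \emph{polygons}. For constant speed paths of bounded length, the number of edges can be fixed in advance.

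\begin{Def}[{\bf Filling length}]
For paths $\alpha,\beta$ with the same endpoints, $\mu(\alpha,\beta)\in[0,\infty]$ is the infimum of those $s$ for which $\alpha$ and $\beta$ are homotopic, with endpoints fixed, through paths of length at most $s$. For a loop $\gamma$, put $\FL(\gamma)=\mu(\gamma,\gamma(0))$.
\end{Def}

\begin{Lem}\label{basic}
The following hold whenever the expressions are defined.
\begin{enumerate}
\item[(a)] $\max\{|\alpha|,|\beta|\}\le\mu(\alpha,\beta)\le\max\{\mu(\alpha,\gamma),\mu(\gamma,\beta)\}$.
\item[(b)] Attaching a path $\eta$ to the beginning of both $\alpha$ and $\beta$, or to the end of both, changes $\mu(\alpha,\beta)$ by at most $|\eta|$.
\item[(c)] If $|\beta|\le|\alpha|$, then $\FL(\alpha*\bar\beta)$ and $\mu(\alpha,\beta)$ differ by at most $|\beta|$.
\item[(d)] The function $\FL$ is continuous on closed polygons with a given number of edges, the base point being allowed to vary.
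\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) is clear. In (b), attaching $\eta$ to a homotopy gives one inequality. For the other, deform $\alpha$ to $\bar\eta*\eta*\alpha$, apply a homotopy from $\eta*\alpha$ to $\eta*\beta$, and cancel $\bar\eta*\eta$.

In (c) we have $\FL(\beta*\bar\beta)=2|\beta|\le|\alpha*\bar\beta|$. Hence (a) gives $\FL(\alpha*\bar\beta)=\mu(\alpha*\bar\beta,\beta*\bar\beta)$, and (b) applies.

For (d), let the vertices of $\gamma'$ be $\epsilon$-close to those of $\gamma$. Moving them along short geodesics, and retaining the track $\eta$ of the base point, gives a based homotopy from $\gamma'$ to $\eta*\gamma*\bar\eta$ through loops of length at most $|\gamma|+O(\epsilon)$. So $\FL(\gamma')\le\FL(\gamma)+O(\epsilon)$, and the roles of $\gamma$ and $\gamma'$ can be exchanged.
\end{proof}

The argument in \cite{BCRS} counts curves in a net at the scale of the Grove--Petersen contractibility radius \cite{GP}, which is the source of the second exponential. We count instead the classes of paths under the relation $\mu<s$. On average over the endpoint, these counts obey a Bishop--Gromov inequality. During a free contraction of $\gamma$, the function $\FL$ takes every value $s$ between $0$ and $\FL(\gamma)$, so two classes merge near each such level. Extending the two merging paths in all possible ways shows that a definite \emph{proportion} of all classes merge. This can happen only logarithmically often. The method is related to Nabutovsky's effective universal coverings \cite{nab} and to M. Anderson's volume comparison in the universal cover \cite{anderson}.

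The examples start from the mechanism of Bridson and Riley \cite{BR}: conjugation by a letter $t$ advances a counter that is stored in compressed form, so a short loop can travel very far. Two further things are needed here. First, \emph{all} short loops must contract freely, including those that make up $t$ and the counter. We arrange this with elementary matrices, since a short word leaves enough indices unused to build a suitable $t$. Second, we need a homotopy class of spheres that is hard to sweep out, which is more than a loop that is hard to contract. We detect it by a determinant when $l=1$, and by iterated integrals when $l>1$.

\section{Bounding the length of a based contraction}\label{s3}

In this section $M$ is closed, has dimension $n\ge2$ and diameter $d$, and satisfies $\Ric\ge-(n-1)\kappa^2$. Fix $p\in M$ and write $V=V_\kappa$. For $w\in T_pM$ let $\gamma_w(t)=\exp_p(tw)$, $0\le t\le1$. The next definition uses the depth of a local minimum of length, as in \cite{NR}.

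\begin{Def}[{\bf Deep geodesics}]
For $\theta>0$, let $E_\theta$ be the set of $w\in T_pM$ such that $\mu(\gamma_w,\beta)\ge|w|+\theta$ for every strictly shorter path $\beta$ with the same endpoints. Put
$$Z_y(\rho,\theta)=\#\{w\in E_\theta:|w|<\rho,\ \exp_pw=y\},\qquad \cV(\rho,\theta)=\int_MZ_y(\rho,\theta)\,dy.$$
For $s>\rho$, let $N_y(\rho,s)$ be the number of classes of paths from $p$ to $y$ of length less than $\rho$ under the equivalence relation $\mu<s$.
\end{Def}

The sets $E_\theta$ decrease as $\theta$ grows. They are closed, because for $w'$ near $w$ the path $\gamma_{w'}$ deforms to $\gamma_w$ followed by a short segment, through paths of length close to $|w|$.

\begin{Lem}\label{BG}
{\rm(a)} For each $\theta>0$, the ratio $\cV(\rho,\theta)/V(\rho)$ is at most $1$ and is nonincreasing in $\rho$. Moreover, $\cV(\rho,\theta)\ge\vol(M)$ for $\rho>d$.

{\rm(b)} For almost every $y$ and all $s>\rho$,
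$$Z_y(\rho,s)\le N_y(\rho,s)\le Z_y(\rho,s-\rho).$$
\end{Lem}

\begin{proof}
(a) The set $E_\theta$ is star-shaped. Indeed, suppose that $0<t<1$ and that $\gamma_{tw}$ can be shortened with $\mu<t|w|+\theta$. Attaching the rest of $\gamma_w$ then shortens $\gamma_w$ with $\mu<|w|+\theta$.

For $w\in E_\theta$ the geodesic $\gamma_w$ has no interior point conjugate to $p$, since otherwise a small variation would shorten it. By the area formula, $\cV(\rho,\theta)$ is the integral of the Jacobian of $\exp_p$ over $E_\theta\cap\{|w|<\rho\}$. Extend this Jacobian by zero outside $E_\theta$. By Bishop's comparison \cite[\S7.1]{petersen}, its ratio to the model Jacobian is at most $1$ and nonincreasing along each ray. Integration in polar coordinates gives the first assertion. The second holds because $E_\theta$ contains every $w$ for which $\gamma_w$ is minimizing.

(b) Each class contains a shortest path: take a minimizing sequence of polygons with a fixed number of edges and pass to a limit. This path is a geodesic $\gamma_w$. Any shorter $\beta$ lies in another class, so $\mu(\gamma_w,\beta)\ge s>|w|+s-\rho$. Thus $w\in E_{s-\rho}$, which proves the second inequality.

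If $w,w'\in E_s$ give geodesics in the same class, then $|w|=|w'|$ by the definition of $E_s$. It therefore suffices to know that, for almost every $y$, distinct geodesics from $p$ to $y$ have distinct lengths. By Sard's theorem we need only consider regular values of $\exp_p$. Let $w(y)\ne w'(y)$ be two local inverses of $\exp_p$. The gradients of $|w(y)|$ and $|w'(y)|$ are the terminal unit tangents of the two geodesics, and these differ wherever the lengths agree. So the lengths agree only on a hypersurface. Countably many pairs of local inverses account for all cases.
\end{proof}

\begin{Prop}\label{based}
Suppose that a loop $\gamma$ is freely homotopic to a point through closed curves of length at most $\lambda$. Put $r=\lambda/2+2d$ and $R=(n+1)r$. Then
$$\FL(\gamma)<16\,R\,e^{(n-1)\kappa r}\log\frac{V(R)}{\vol(M)}.$$
\end{Prop}

\begin{proof}
Put $\rho=nr$, so that $R=\rho+r$. Since $\sinh x/(xe^x)$ is decreasing,
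\begin{equation}\label{ratio}
V(R)/V(\rho)\le(1+1/n)^ne^{(n-1)\kappa r}\le A:=e^{1+(n-1)\kappa r}.
\end{equation}
Replace the free homotopy by a homotopy of polygons $\gamma_\tau$, $0\le\tau\le1$. Then $\FL(\gamma)\le\max\{\lambda,\FL(\gamma_0)\}$. We claim that whenever $\theta>0$ and $\theta+2R\le\FL(\gamma_0)$,
\begin{equation}\label{drop}
\cV(R,\theta)\ge(1+1/A)\,\cV(R,\theta+4R).
\end{equation}

By Lemma \ref{basic}(d), some $\gamma_\tau$ has $\FL(\gamma_\tau)=\theta+2R$. Cut it into two paths of equal length issuing from its base point. Connect their common endpoints to $p$ by minimizing geodesics. This gives loops $\alpha,\beta$ at $p$ of length at most $r$. By Lemma \ref{basic}(b) and (c), for every path $g$ from $p$ to a point $y$ with $|g|<\rho$, the number $\mu(\alpha*g,\beta*g)$ differs from $\theta+2R$ by at most $\lambda/2+2d+|g|<R$. Hence
$$\theta+R<\mu(\alpha*g,\beta*g)<\theta+3R.$$
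So, among paths of length less than $R$, the class of $\alpha*g$ at level $\theta+3R$ contains at least two classes at level $\theta+R$.

If $\mu(\alpha*g,\alpha*g')<\theta+3R$, then $\mu(g,g')<\theta+4R$ by Lemma \ref{basic}(b). Thus at least $N_y(\rho,\theta+4R)$ different classes split in this way, and
$$N_y(R,\theta+R)\ge N_y(R,\theta+3R)+N_y(\rho,\theta+4R).$$
By Lemma \ref{BG}(b), for almost every $y$,
$$Z_y(R,\theta)\ge Z_y(R,\theta+4R)+Z_y(\rho,\theta+4R).$$
Integrating over $y$ and using Lemma \ref{BG}(a) and \eqref{ratio} proves \eqref{drop}.

Let $J$ be the number of integers $j\ge0$ with $(4j+3)R\le\FL(\gamma_0)$. Then $\FL(\gamma)<(4J+3)R$. Applying \eqref{drop} with $\theta=(4j+1)R$ for these $j$ gives
$$V(R)\ge\cV(R,R)\ge(1+1/A)^J\vol(M).$$
Therefore $J\le(A+1)\log(V(R)/\vol(M))$. To finish, note that $4(e+1)<15$, and that $\vol(M)\le V(d)$ gives
$\log(V(R)/\vol(M))\ge n\log(R/d)\ge2\log6>3$.
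\end{proof}

\section{Constructing families of short paths}\label{s4}

The next proposition is a version of the shortening procedure of \cite{NR} and \cite[\S\S5--6]{BCRS}. We include a proof that needs no analyticity.

\begin{Prop}\label{families}
Let $M$ be a closed Riemannian manifold of diameter $d$ on which every loop of length at most $2d$ has $\FL<S$. Let $Q$ be a finite simplicial complex of dimension $l$, and let $\delta>0$. Then every continuous $f:Q\to\Omega_{p,q}M$ is homotopic to a map into $\Omega_{p,q}^LM$, where $L=2(l+1)(S+d+\delta)$.
\end{Prop}

\begin{proof}
Write $f_x=f(x)$ and $S'=S+d+\delta$. By Lemma \ref{basic}(d) and compactness, there is an $\epsilon>0$ such that all loops of length at most $2d+\epsilon$ have $\FL<S$. We take $2\epsilon$ smaller than both $\delta$ and the injectivity radius.

We first work near a single path $\alpha=f_{x_0}$. Divide it into arcs $\alpha_i=\alpha|_{[s_i,s_{i+1}]}$ of length less than $\epsilon$, and let $\sigma_i$ be a minimizing geodesic from $p$ to $\alpha(s_i)$. Lemma \ref{basic}(c) gives $\mu(\sigma_i*\alpha_i,\sigma_{i+1})<S+d$. As $t$ runs through $[s_i,s_{i+1}]$, extend $\sigma_i$ along $\alpha_i$ and then deform the result to $\sigma_{i+1}$. We obtain a continuous family of paths from $p$, of length less than $S+d$, whose member at time $t$ ends within $\epsilon$ of $\alpha(t)$. When $\dist(f_x,\alpha)<\epsilon$, attach to it the minimizing geodesic to $f_x(t)$. This gives paths $A(x,t)$ from $p$ to $f_x(t)$ that have length at most $S'$ and depend continuously on $(x,t)$.

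Triangulate $Q$ finely. For $0\le j\le l$, let $U_j$ be the union of the open stars, in the barycentric subdivision, of the barycenters of the $j$-simplices. These stars are small and disjoint, so a family $A_j(x,t)$ as above exists over all of $U_j$. Choose a partition of unity $\varphi_j$ with supports in the $U_j$. Choose continuous $\chi_j:Q\to[0,1]$, supported in $U_j$ and equal to $1$ on the support of $\varphi_j$. Put $t_j=\sum_{i<j}\varphi_i(x)$, and cut $f_x$ into the $l+1$ pieces $f_x|_{[t_j,t_{j+1}]}$.

For $x\in U_j$, define a homotopy of the $j$th piece as follows. First grow the path $\overline{A_j(x,t_j)}*A_j(x,t_j)$ at its initial point. Then pass through the paths
$$\overline{A_j(x,t_j)}*A_j(x,t)*f_x|_{[t,t_{j+1}]},\qquad t_j\le t\le t_{j+1}.$$
Parametrize this homotopy by $[0,1]$ and stop it at time $\chi_j(x)$. Leave the piece unchanged for $x\notin U_j$.

If $\chi_j(x)=1$, the resulting piece has length at most $2S'$. If $\chi_j(x)<1$, then $t_j=t_{j+1}$, so every path in the homotopy has length at most $2S'$. Concatenating the $l+1$ homotopies proves the proposition.
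\end{proof}

\section{Constructing presentations with short free contractions}\label{s5}

Given a presentation, a \emph{move} inserts into a word, or deletes from it, a relator, the inverse of a relator or a cancelling pair of letters. We write $w\sim_mw'$ if moves lead from $w$ to $w'$ through words of length at most $m$. A word is \emph{freely $m$-trivial} if moves and cyclic permutations reduce it to the empty word through words of length at most $m$. Our convention is $[x,y]=xyx^{-1}y^{-1}$.

\begin{Def}[{\bf Counter}]
An $(N,m,h)$-counter consists of a group $\Lambda$, a generating set $\Sigma$ with at most $N$ elements, an element $a\in\Sigma$ of infinite order with $a^h\in\Sigma$, and words $\omega_0,\dots,\omega_h$. We require that $\omega_0$ be empty, that $\omega_h$ be the single letter $a^h$, and that $\omega_ka\sim_m\omega_{k+1}$ for $0\le k<h$. Here the relators are all words of length at most $4$ that are trivial in $\Lambda$.
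\end{Def}

\begin{Lem}\label{counter}
There is an absolute constant $C$ such that a $(CB,C2^J,B^{2^J})$-counter exists in each of the following cases:
\begin{enumerate}
\item[(i)] for all integers $B\ge2$ and $0\le J\le B$;
\item[(ii)] given a computable $\phi$, for all large $B$ and some $J\ge\phi(B)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $T=2^J$ and $h=B^T$. Braces will indicate a single letter.

(i) Take $\Lambda=\langle a,b\mid bab^{-1}=a^B\rangle$. Let $\Sigma$ consist of $a,a^2,\dots,a^B$, of $b,b^2,b^4,\dots,b^T$, and of $a^h$. If $0<k<h$ has digits $k_{T-1},\dots,k_0$ in base $B$, let
$$\omega_k=\underbrace{b\cdots b}_{T}\ b^{-1}\{a^{k_{T-1}}\}\,b^{-1}\{a^{k_{T-2}}\}\cdots b^{-1}\{a^{k_0}\},$$
omitting the letters $\{a^0\}$. Right multiplication by $a$ adds $1$ to $k$, the carries being performed by the relation $b^{-1}\{a^B\}=ab^{-1}$. The last addition produces $b\cdots b\,a\,b^{-1}\cdots b^{-1}$. Contract $b\cdots b$ to $\{b^T\}$ by repeatedly merging pairs of letters, and use $\{b^T\}a\{b^T\}^{-1}=\{a^h\}$. All the words involved have length $O(T)$.

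(ii) Only the contraction of $b\cdots b$ to $\{b^T\}$ has to be changed. Put $f(0)=2$, and let $f(k)$ be the largest of $f(k-1)^2$, $\phi(k)$ and the time taken to compute $\phi(k)$. Then $f(k)$ is computable in time polynomial in $f(k)$. Following P. Hall \cite{hall}, form the central extension
$$G=\langle x,y,z\mid z\text{ is central},\ [x,y^kxy^{-k}]=z^{f(k)}\ (k\ge1)\rangle$$
of $\Z\wr\Z$ by the infinite cyclic group $\langle z\rangle$.

The word problem of $G$ is solvable in polynomial time. Indeed, a word of length $L$ that is trivial in $\Z\wr\Z$ can be collected in polynomial time into $z^{\sum n_kf(k)}$ with $\sum|n_k|\le L^2$. Let $k$ be the largest index, if any, with $n_k\ne0$. If $f(k)>L^4$, then $L^2f(k-1)<f(k)$, so the exponent is nonzero. In polynomial time one can test whether $f(k)\le L^4$ and, if so, evaluate the exponent.

By \cite[Theorem 1.1]{BORS}, a finitely generated group with word problem in NP embeds in a finitely presented group with a polynomial isoperimetric function. Let $H\supset G$ be such a group, presented with relators of length at most $3$ and with $x,y,z$ among the generators. Take $J=f(B)$ and
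$$\Lambda=H*_{\langle z\rangle}\langle z,b\mid zbz^{-1}=b^2\rangle*_{\langle b\rangle}\langle a,b\mid bab^{-1}=a^B\rangle.$$
Let $\Sigma$ consist of the generators of $H$, the elements $a,\dots,a^B,b,b^T,a^h$, and the $4B+4$ prefixes of the word $[x,y^Bxy^{-B}]$. The last of these prefixes is $z^J$.

Replacing $bb$ by $zbz^{-1}$ and cancelling, in $J$ rounds, turns $b\cdots b$ into $z\cdots z\,b\,z^{-1}\cdots z^{-1}$ through words of length $O(T)$. Filling length is at most a constant times area, plus the length of the word \cite[\S2]{BR}. Hence $z\cdots z$ can be turned into $[x,y^Bxy^{-B}]$ through words of length polynomial in $J$, which is at most $T$ for large $B$. The prefixes reduce this commutator to $\{z^J\}$. Finally, $\{z^J\}b\{z^J\}^{-1}=\{b^T\}$.
\end{proof}

In the next proposition it is essential that the length of the relators does not depend on $K$.

\begin{Prop}\label{presentation}
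There are an absolute constant $C_0$ and, for each integer $K\ge2$, a constant $C_K$ with the following property. Every $(N,m,h)$-counter gives a presentation with at most $(C_KN)^{C_0}$ generators and relators, with all relators of length at most $C_0$, and with a distinguished relator $\varrho_0$, such that:
\begin{enumerate}
\item[(a)] every word of length at most $K$ is freely $C_Km$-trivial without the use of $\varrho_0$;
\item[(b)] in any closed sequence of moves through words of length less than $h/2$, the number of uses of $\varrho_0$, counted with sign, is zero.
\end{enumerate}
\end{Prop}

\begin{proof}
\emph{Step 1: the generators.} Let $W=\Lambda\times\Z$, and let $\widehat\cH$ be the real vector space with basis $\Z\times W$. The \emph{height} of the basis vector $(k,w)$ is $k$. Let $P$ be the coordinate projection onto the span $\cH$ of the basis vectors of height at least $0$. For an operator $x$ on $\widehat\cH$, write $x^+=PxP$, regarded as an operator on $\cH$.

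Operators on $\mathbb R[W]$ act on $\widehat\cH$ in the same way at every height. In particular, $\Lambda$ acts by left multiplication. Let $\mathcal A$ be the following list of $O(N)$ operators.
\begin{itemize}
\item The identity, and the shifts $s^{\pm1}(k,w)=(k\pm1,w)$.
\item The permutations $x_*(g,j)=(g,j+1)$ and $x_\lambda(g,j)=(\lambda^jg,j)$ of $W$, for $\lambda\in\Sigma$, and their inverses. Note that $[x_\lambda,x_*]=\lambda$.
\item An injection $\tau:W\to\{1\}\times\Z\subset W$, and a linear left inverse $\tau^*$ of it on $\mathbb R[W]$.
\item The inversion $\nu(g,j)=(g^{-1},j)$, and the coordinate projection $E$ onto the span of $\langle a\rangle\times\Z$.
\item The operator $u$ that doubles one chosen $w_0\in W$ and fixes the rest of $W$, and its inverse.
\item The coordinate projection $F$ onto the span of the vectors $(k,(a^i,j))$ with $i+k\ge0$.
\end{itemize}
Every member of $\mathcal A$ other than $F$ commutes with $s$, and
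\begin{equation}\label{key}
sFs^{-1}=aFa^{-1},\qquad P=\tau^*F\tau.
\end{equation}

Let $\cH_1,\dots,\cH_{4K}$ be copies of $\cH$. For $i\ne j$, let $e_{ij}(x)$ be the elementary matrix acting on $\bigoplus\cH_i$ with entry $x$ in position $(i,j)$. The generators of our presentation are symbols for the matrices $e_{ij}(x^+)$, $x\in\mathcal A$. Every word thus has a matrix. Each letter raises heights by at most $1$.

\smallskip
\emph{Step 2: the relators.} Below, \emph{short} means of length bounded by an absolute constant, and $C_0$ is chosen to exceed the length of every short identity that we use. The \emph{ordinary} relators are all nonempty words of length at most $C_0$ whose matrices fix every basis vector of height less than $h$. In particular, all the short matrix identities that we use are relators.

For distinct $i,j,k$ we have
\begin{equation}\label{steinberg}
e_{ij}(x\pm y)=e_{ij}(x)e_{ij}(y)^{\pm1},\qquad e_{ij}(xy)=[e_{ik}(x),e_{kj}(y)].
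\end{equation}
We also use two forms of Whitehead's lemma. If $yx=1$, then on $\cH_i\oplus\cH_j$
\begin{equation}\label{whitehead}
g_{ij}(x,y):=e_{ij}(x)e_{ji}(-y)e_{ij}(x-1)e_{ji}(1)e_{ij}(-1)=\begin{pmatrix}x&xy-1\\0&y\end{pmatrix}.
\end{equation}
For invertible $x$ and $y$,
\begin{equation}\label{comm}
\diag([x,y],1)=g_{ij}(x,x^{-1})\,g_{ij}(y,y^{-1})\,g_{ij}((yx)^{-1},yx).
\end{equation}
Identify $\cH_i\oplus\cH_j$ with $\widehat\cH$ by using the inclusion on $\cH_i$ and the map $(k,w)\mapsto-(-1-k,w)$ on $\cH_j$. Then $g_{ij}(s^+,(s^{-1})^+)$ becomes the shift $s$.

The distinguished relator $\varrho_0$ is a short word for
$$\bigl[\,g_{12}(u^+,(u^{-1})^+),\ g_{13}(s^+,(s^{-1})^+)\,\bigr].$$
The first matrix doubles the vectors $(k,w_0)\in\cH_1$, $k\ge0$, and halves the corresponding vectors of $\cH_2$. Its conjugate by the second matrix does the same, except that it fixes $\xi=(0,w_0)\in\cH_1$. So $\varrho_0$ doubles $\xi$ and fixes every other basis vector. The bound on the size of the presentation is now clear.

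\smallskip
\emph{Step 3: proof of {\rm(a)}.} Let $w$ be a word of length at most $K$. Choose a set $I$ of $2K$ indices containing all those that occur in $w$, and a bijection $i\mapsto i'$ from $I$ to its complement. For $i\in I$, identify $\cH_i\oplus\cH_{i'}$ with a copy $\widehat\cH_i$ of $\widehat\cH$ as above. Write $\hat e_{ij}(x)$ for the elementary matrices on $\bigoplus_{i\in I}\widehat\cH_i$.

Under this identification, an operator $x$ on $\mathbb R[W]$ has matrix $\diag(x^+,x^+)$. The operator $F$ has matrix $\diag(F^+,E^+-\nu^+F^+\nu^+)$. The nonzero entries of $s^{\pm1}$ are $s^+$, $(s^{-1})^+$ and $s^+(s^{-1})^+-1$. By \eqref{steinberg}--\eqref{comm}, we may therefore fix short words for the following matrices:
\begin{itemize}
\item $\hat e_{ij}(x)$, for $x\in\mathcal A$;
\item $t_i$, which acts as $s$ on $\widehat\cH_i$ and as the identity on the other summands;
\item $\hat\lambda_i$, for $\lambda\in\Sigma$, which acts as $\lambda$ on $\widehat\cH_i$ and as the identity on the other summands.
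\end{itemize}
Put $t=\prod_{i\in I}t_i$ and $\hat\lambda=\prod_{i\in I}\hat\lambda_i$, and extend the hat letter by letter to words in $\Sigma$. Write $\sim$ for $\sim_{C_K}$, where $C_K$ may increase from line to line. We have
\begin{equation}\label{rel1}
t\hat\lambda\sim\hat\lambda t\quad(\lambda\in\Sigma),\qquad \hat\varrho\sim\emptyset\quad(\varrho\text{ a relator of the counter}).
\end{equation}
Indeed, factors with different indices commute by short identities, and after they are sorted each index contributes one short identity. Similarly, for $y=\hat e_{ij}(x)^{\pm1}$,
\begin{equation}\label{rel2}
tyt^{-1}\sim y\quad\text{if }x\ne F,\qquad tyt^{-1}\sim\hat ay\hat a^{-1}\quad\text{if }x=F.
\end{equation}
Here the factors with indices other than $i$ and $j$ commute past $y$ and cancel. What remains is a short identity, by \eqref{key}.

Each letter of $w$ has matrix
$$e_{ij}(x^+)^{\pm1}=\hat e_{ij}(PxP)^{\pm1}=\hat e_{ij}(\tau^*F\tau\,x\,\tau^*F\tau)^{\pm1}.$$
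Apply the commutator formula \eqref{steinberg} to the $\hat e$'s, using a third index from $I$. This expresses the letter as a product of boundedly many words $y$ of the kind in \eqref{rel2}. Replace each letter of $w$ by this product. For $0\le k\le h$, let $w^{(k)}$ be obtained from the resulting word by replacing every factor $y$ of the form $\hat e_{\cdot\cdot}(F)^{\pm1}$ with $\hat\omega_ky\hat\omega_k^{-1}$. Thus $w\sim w^{(0)}$.

Push $t$ through $w^{(k)}$ by \eqref{rel1} and \eqref{rel2}, and then use $\omega_ka\sim_m\omega_{k+1}$. This gives
$$t\,w^{(k)}t^{-1}\sim_{C_Km}w^{(k+1)}\qquad(0\le k<h).$$
The word $tw^{(k)}t^{-1}$ is a cyclic permutation of $w^{(k)}t^{-1}t$, so it remains only to reduce $w^{(h)}$.

Since $\omega_h$ is a single letter, $w^{(h)}$ has length at most $C_K$. In each $\hat\omega_hy\hat\omega_h^{-1}$, cancel the factors whose indices do not occur in $y$. The part of $w^{(h)}$ that came from one letter of $w$ then becomes a short word, with matrix
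$$t^h\,\hat e_{ij}(PxP)^{\pm1}\,t^{-h}=\hat e_{ij}(s^hPxPs^{-h})^{\pm1}.$$
This matrix fixes every basis vector except those of height at least $h$ in $\cH_j$. The short word is therefore an ordinary relator, and can be deleted.

\smallskip
\emph{Step 4: proof of {\rm(b)}.} Declare the basis of $\bigoplus\cH_i$ orthonormal. Let $U$ be the finite-dimensional span of the vectors $g\xi$, where $g$ runs over the words of length less than $h/2$. For such a word, let $\Phi(g)>0$ be the factor by which the map $g:U\to gU$ multiplies volume.

Suppose that $g=g_1g_2$ and $g'=g_1\varrho^{\pm1}g_2$ both have length less than $h/2$. If $\varrho$ is ordinary, then it fixes $g_2U$ pointwise, because $g_2U$ involves only heights less than $h$. In this case $\Phi(g')=\Phi(g)$.

If $\varrho=\varrho_0$, then $g'=g\,(g_2^{-1}\varrho_0g_2)^{\pm1}$. The operator $g_2^{-1}\varrho_0g_2$ doubles the vector $g_2^{-1}\xi\in U$ and fixes a complementary hyperplane. It therefore preserves $U$ and has determinant $2$ there. Hence $\Phi(g')=2^{\pm1}\Phi(g)$. Along a closed sequence of moves $\Phi$ returns to its initial value, and (b) follows.
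\end{proof}

\section{Constructing manifolds of small diameter}\label{s6}

We now model a complex by a manifold of bounded curvature, at a scale that is logarithmic in the size of the complex. Simplicial complexes carry the path metric in which simplices are regular with unit edges. Homotopies through Lipschitz curves suffice for our purposes, since they can be replaced by homotopies through polygons.

\begin{Lem}\label{model}
For each $n\ge4$ there is a constant $C=C(n)$ with the following property. Let $X$ be a connected two-dimensional simplicial complex with at most $2^\ell$ simplices, where $\ell\in\mathbb N$. Then there are a closed Riemannian $n$-manifold $M$ with $|\sec|\le C$ and $\vol(M)\ge1/C$, and maps $\pi:M\to X$ and $\iota:X\to M$ with $\pi\iota\simeq\mathrm{id}$, such that:
\begin{enumerate}
\item[(a)] $\pi$ is onto and $C/\ell$-Lipschitz, $\iota$ is $C\ell$-Lipschitz, and $\iota(X)$ is $C\ell$-dense;
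\item[(b)] every closed curve of length $L$ in $M$ is homotopic, through closed curves of length at most $C(L+\ell)$, to a curve $\iota\circ\gamma$ with $|\gamma|\le C(L/\ell+1)$;
\item[(c)] every triangle of $X$ contains an open disc over which $\pi$ is smooth.
\end{enumerate}
\end{Lem}

\begin{proof}
\emph{Step 1: bounded degree.} We first obtain such maps with a complex $Y$ of absolutely bounded vertex degree in place of $M$. After a barycentric subdivision, $X$ has at most $2^\ell$ vertices, colored $0,1,2$ so that adjacent vertices have different colors. Identify them with distinct leaves of a binary tree $\mathcal T$ of depth $\ell$.

For a simplex $\sigma$, let $F_\sigma\subset\mathcal T^3$ be the set of $(t_0,t_1,t_2)$ such that $t_i=x$ whenever $\sigma$ has a vertex $x$ of color $i$. Put
$$Y=\bigcup_\sigma\sigma\times F_\sigma\subset X\times\mathcal T^3.$$
Rescale each $\sigma$ to have edges of length $\ell$, and subdivide it into unit simplices. Each piece $\sigma\times F_\sigma$ is then a two-dimensional complex of unit squares or triangles, of bounded degree. A point of $\mathcal T^3$ lies in at most seven of the sets $F_\sigma$. So $Y$, with its squares cut into triangles, has bounded degree. The projection $\pi:Y\to X$ is onto and $C/\ell$-Lipschitz, and it is a homothety over the interior of each triangle.

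Let $Y_\sigma=\bigcup_{\sigma'\supset\sigma}\sigma'\times F_{\sigma'}$. This set contains the preimage of the open star of $\sigma$, and it decreases as $\sigma$ grows. Contract it to a point $y_\sigma$ as follows: move the first coordinate linearly to the barycenter $b_\sigma$, and then contract the product of trees $F_\sigma$. This contraction does not increase the lengths of curves, and its tracks have length at most $C\ell$.

Set $\iota(b_\sigma)=y_\sigma$. For a chain $\sigma_0\subset\dots\subset\sigma_j$, define $\iota$ on $[b_{\sigma_0},\dots,b_{\sigma_j}]$ inductively, by coning off the face opposite $b_{\sigma_0}$ with the contraction of $Y_{\sigma_0}$. Let the contraction finish halfway to the cone point. Then (a) holds. Both $\pi\iota$ and the identity carry $[b_{\sigma_0},\dots,b_{\sigma_j}]$ into the closed star of $\sigma_0$, which is contractible, so $\pi\iota\simeq\mathrm{id}$.

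For (b), cut the curve into at most $C(L/\ell+1)$ arcs of length at most $\ell$, such that the $i$th arc projects into the open star of a vertex $x_i$. The endpoint shared by arcs $i$ and $i+1$ lies in $Y_{\sigma_i}$, where $\sigma_i$ is spanned by $x_i$ and $x_{i+1}$. Insert there its track to $y_{\sigma_i}$, followed by the reverse track. The $i$th arc now lies in $Y_{x_i}$ and has the same endpoints as $\iota([b_{\sigma_{i-1}},x_i]\cup[x_i,b_{\sigma_i}])$. The contraction of $Y_{x_i}$ gives a homotopy between these two paths, with fixed endpoints, through paths of length at most $C\ell$.

\smallskip
\emph{Step 2: surgery.} It now suffices to prove the conclusions of the lemma for $Y$, with $\ell$ replaced by $1$, and to compose the two constructions.

Color the edges of $Y$ with a fixed number $k$ of colors so that adjacent edges differ. Thicken each edge of color $i$ to a bigon whose sides are oppositely directed edges labeled $z_i$. At each vertex where color $i$ is missing, attach a disc bounded by a loop labeled $z_i$. Attach each triangle along a directed path. The $1$-skeleton $\Gamma$ of the resulting complex $Y'$ covers the wedge $\Gamma_0$ of circles $z_1,\dots,z_k$. Every $2$-cell of $Y'$ is attached along a closed lift of a positive word of length at most $3$. The collapse $Y'\to Y$ is a homotopy equivalence whose inverse and homotopies can be taken $C$-Lipschitz, so we may work with $Y'$.

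Let $M_0\supset\Gamma_0$ be a connected sum of $k$ copies of $S^1\times S^{n-1}$, with a fixed metric. For each positive word of length at most $3$, choose a tube $S^1\times D^{n-1}$ whose core represents it. Take the tubes disjoint from each other and from $\Gamma_0$, and let $M_0^\circ$ be the complement of their interiors. Since $n\ge4$, the inclusion $\Gamma_0\subset M_0^\circ$ is an isomorphism on $\pi_1$. As $\Gamma_0$ is aspherical, there is a Lipschitz retraction $M_0^\circ\to\Gamma_0$ whose restriction to each boundary component $S^1\times S^{n-2}$ is the projection to $S^1$ followed by the corresponding word. Extend it over the tubes by the same formula.

Pull back the covering $\Gamma\to\Gamma_0$ to $M_0$. The $2$-cells of $Y'$ determine distinct lifted tubes of degree one. Replace each of these by $D^2\times S^{n-2}$, with an extension of the metric that depends only on the word. This is $M$. Only finitely many local models of the metric occur, and $M$ contains a covering of $M_0^\circ$, so the curvature and volume bounds hold.

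The lifted retraction and the projections $D^2\times S^{n-2}\to D^2$ define $\pi:M\to Y'$, and (c) holds. For each word, fix a Lipschitz homotopy in $M_0^\circ$ from that word in $\Gamma_0$ to the boundary circle $S^1\times\mathrm{pt}$. Choose it so that its image under the retraction is homotopic, relative to its ends, to a constant homotopy. This is possible because the retraction is an isomorphism on $\pi_1$. The lifts of these homotopies, capped by the discs $D^2\times\mathrm{pt}$, extend the inclusion of $\Gamma$ to a map $\iota:Y'\to M$. It satisfies (a) and $\pi\iota\simeq\mathrm{id}$.

Finally, fix compatible triangulations of $M_0^\circ$, the tubes and the surgery pieces, and lift them to $M$. Simplicial approximation deforms a closed curve of length $L$ into the $1$-skeleton. Each of the pairs $(S^1\times D^{n-1},\partial)$, $(D^2\times S^{n-2},\partial)$ and $(M_0^\circ,\Gamma_0)$ is $1$-connected. So there are fixed Lipschitz homotopies that push the edges of the models first into the $1$-skeleton of $M_0^\circ$ and then into $\Gamma_0$. Their lifts push the curve into $\Gamma$. All the curves that occur have length at most $C(L+1)$, which proves (b).
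\end{proof}

\section{The Proofs of the Main Theorems}\label{s7}

\begin{proof}[Proof of Theorem \ref{upper}]
Apply Proposition \ref{based} with $\lambda=cd$. Every loop of length at most $2d$ then has $\FL<16S_0$, where $S_0=Re^{(n-1)\kappa r}\log(V_\kappa(R)/\vol(M))$. Since $S_0>d$, Proposition \ref{families} with $\delta=S_0-d$ gives $L=34(l+1)S_0$.
\end{proof}

We turn to the examples. Let $X$ be the complex of a presentation from Proposition \ref{presentation}, with three $2$-spheres attached at its vertex. Denote the open cell of $\varrho_0$ by $X_0$, and the open cells of the three spheres by $X_1,X_2,X_3$. By Proposition \ref{presentation}(a), the complement of these four cells is simply connected. Hence $X$ is simply connected, and for $0\le i\le3$ there is a map $S^2\to X$ of degree $\delta_{ij}$ over $X_j$.

Triangulate $X$ by subdividing its cells according to finitely many patterns. This is possible because the relators have length at most $C_0$. Then $\diam(X)$ is bounded by an absolute constant. Let $\psi$ be a cellular approximation of the identity, from the triangulation to the original cell structure, also chosen from finitely many patterns. It turns each edge into a word of bounded length, and the passage across a triangle into a bounded number of moves. None of these bounds depends on $K$ or on the counter.

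\begin{Lem}\label{cylinder}
There is an absolute constant $C$ with the following property. Let $H:S^1\times[0,1]\to X$ be a continuous map that sends the boundary into the three attached spheres. If every path $H(z,\cdot)$ is $L$-Lipschitz, where $1\le L\le h/C$, then $H$ has degree zero over $X_0$.
\end{Lem}

\begin{proof}
Collapse the three spheres, so that the boundary maps to the vertex. The cover of $X$ by open stars has an absolute Lebesgue number. So $H$ has a simplicial approximation on a triangulated grid with $O(L)$ rows and sufficiently many columns. Move a vertical edge path once around the cylinder, crossing one triangle at a time, and apply $\psi$. The result is a closed sequence of moves through words of length $O(L)$. The signed number of uses of $\varrho_0$ in this sequence is the degree over $X_0$, and it vanishes by Proposition \ref{presentation}(b).
\end{proof}

\begin{Lem}\label{spheres}
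Let $M,\pi,\iota$ be given by Lemma \ref{model} for $X$, and let $M$ carry any Riemannian metric for which $\pi$ is $1$-Lipschitz. Let $o\in M$ lie over the vertex of the presentation complex. Put $L_0=h/C-1$, with $C$ as in Lemma \ref{cylinder}, and assume that $L_0>0$. Then for each $l\ge1$ there is a map $S^l\to\Omega_{o,o}M$ that is not homotopic to a map into $\Omega_{o,o}^LM$ for any $L<lL_0/3$.
\end{Lem}

\begin{proof}
Choose open discs $O_j\subset X_j$ over which $\pi$ is smooth. Let $\eta_j$ be the pullback of a $2$-form of integral $1$ with compact support in $O_j$. The forms $\eta_0,\dots,\eta_3$ are closed and have disjoint supports. Since $\pi\iota\simeq\mathrm{id}$, there are classes $u_i\in\pi_1(\Omega_{o,o}M)=\pi_2(M)$ on which $\eta_j$ has integral $\delta_{ij}$.

Lemma \ref{cylinder} has the following consequence.
\begin{itemize}
\item[$(*)$] The integral of $\eta_0$ vanishes over any smooth cylinder swept out by a circle of paths of length less than $L_0$ whose endpoints lie over the three attached spheres.
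\end{itemize}
Indeed, reparametrizing each path proportionally to arclength plus time makes it $(L_0+1)$-Lipschitz. A compact family of paths can be smoothed with an arbitrarily small increase in length, so we need only consider smooth families. For $l=1$, the class $u_0$ has the required property by $(*)$.

Let $l\ge2$, and let $(j_1,\dots,j_l)$ be the first $l$ terms of the sequence
$$3,0,1,0,2,0,1,0,2,0,\dots.$$
Put $\Delta^l=\{0\le t_1\le\dots\le t_l\le1\}$. For a smooth family $f$ of loops at $o$, parametrized by a closed oriented $l$-manifold $Q$, let $\ev_i(z,t)=f_z(t_i)$. Consider the iterated integral of K.-T. Chen \cite{chen},
$$\mathcal I(f)=\int_{Q\times\Delta^l}\ev_1^*\eta_{j_1}\wedge\dots\wedge\ev_l^*\eta_{j_l}.$$
The integrand is closed. It vanishes near $Q\times\partial\Delta^l$, because consecutive forms have disjoint supports and no support contains $o$. By Stokes' theorem, $\mathcal I$ defines a linear functional on $H_l(\Omega_{o,o}M;\mathbb R)$.

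A Pontryagin product $u_{i_1}\cdots u_{i_l}$ is represented by a torus of concatenated loops. On it the integrand vanishes unless each factor contains exactly one of the times $t_i$. So $\mathcal I$ equals $\pm1$ on this product if $(i_1,\dots,i_l)=(j_1,\dots,j_l)$, and it equals $0$ otherwise.

Let $f:S^l\to\Omega_{o,o}M$ represent the iterated Samelson product $[\dots[[u_{j_1},u_{j_2}],u_{j_3}],\dots,u_{j_l}]$. Its Hurewicz image is, up to sign, the corresponding iterated graded commutator in the Pontryagin ring \cite{samelson}. The index $3$ occurs only once, so the only monomial of this commutator that begins with $u_3$ is $u_{j_1}\cdots u_{j_l}$. Therefore $\mathcal I(f)=\pm1$.

Put $k=\lfloor l/2\rfloor\ge l/3$. Suppose that $f$ is smooth and that all its loops have length less than $kL_0$. We will show that $\mathcal I(f)=0$, which is a contradiction. Set $t_{l+1}=1$. Integrating first over the even-numbered times gives
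$$\mathcal I(f)=\pm\int_{S^l\times\Delta^{l-k}}\zeta\wedge\theta_1\wedge\dots\wedge\theta_k,\qquad\zeta=\bigwedge_{i\text{ odd}}\ev_i^*\eta_{j_i}.$$
Here the $1$-form $\theta_i$ is the fiber integral of $\ev_{2i}^*\eta_0$ over $t_{2i}\in[t_{2i-1},t_{2i+1}]$.

Let $\mathcal U\subset S^l\times\Delta^{l-k}$ be the open set on which $\pi f_z(t_i)\in O_{j_i}$ for all odd $i$. It misses the boundary, since consecutive odd-numbered indices differ and $\pi(o)$ lies in no $O_j$. The closed form $\zeta$ has compact support in $\mathcal U$. On $\mathcal U$ we have
$$d\theta_i=\pm(\ev_{2i+1}^*\eta_0-\ev_{2i-1}^*\eta_0)=0.$$

Let $\mathcal U_i\subset\mathcal U$ be the open subset on which $f_z|_{[t_{2i-1},t_{2i+1}]}$ has length less than $L_0$. By our assumption, $\mathcal U_1,\dots,\mathcal U_k$ cover $\mathcal U$. By $(*)$, the integral of $\theta_i$ over every closed curve in $\mathcal U_i$ is zero, so $[\theta_i]$ lifts to $H^1(\mathcal U,\mathcal U_i;\mathbb R)$. The product of these classes then lifts to $H^k(\mathcal U,\mathcal U;\mathbb R)=0$. Thus $\theta_1\wedge\dots\wedge\theta_k$ is exact on $\mathcal U$, and Stokes' theorem gives $\mathcal I(f)=0$.
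\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Start with a counter from Lemma \ref{counter}, with $h=B^{2^J}$. Form $X$ as above, and let $M$ be given by Lemma \ref{model} with the least admissible $\ell$. Replace the metric by a $C^2$-close analytic one, which affects only the constants. By Lemma \ref{model}(a), the diameter $d$ of $M$ lies between $\ell/C$ and $C\ell$.

By Lemma \ref{model}(b), simplicial approximation and the map $\psi$, every closed curve of length at most $2d$ is homotopic, through curves of length at most $C\ell$, to the image under $\iota$ of a word of length at most $C$. These constants depend on $n$ but not on $K$. We may therefore fix $K=K(n)\ge C$. From now on all constants depend only on $n$.

By Proposition \ref{presentation}(a), this word is freely $C2^J$-trivial. Its image under $\iota$ then contracts through closed curves of length at most $C2^J\ell$. Thus there is a constant $c_0\ge2$ such that $M$ satisfies $(\mathrm C_c)$ for every $c\ge c_02^J$. In particular, $M$ is simply connected. The condition $(\mathrm C_c)$ is invariant under scaling.

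The size bound in Proposition \ref{presentation} gives $d\le C\ell\le C\log B$. Given a large $D$, take $B=\lfloor e^{\beta D}\rfloor$ and rescale $M$ to have diameter $D$. The scale factor is at least $1/(C\beta)$. So, for a small enough $\beta=\beta(n)>0$, the rescaled manifold has $|\sec|\le1$ and $\vol\ge1$, and $\pi$ is $1$-Lipschitz. Put $\alpha=\beta/(8c_0)$.

For (i), let $J$ be the largest integer with $c_02^J\le c$. The bounds on $c$ ensure that $0\le J\le B$ for large $D$, so Lemma \ref{counter}(i) applies. For (ii), we may assume that $\phi$ is increasing. Take $J$ from Lemma \ref{counter}(ii) and put $c=c_02^J$. Then $c\ge\phi(B)\ge\phi(D)$ for large $D$. In both cases,
$$\log h=2^J\log B\ge\frac{c}{2c_0}\cdot\frac{\beta D}{2}=2\alpha cD.$$

Given $p$, $q$ and $l$, take the map $S^l\to\Omega_{o,o}M$ of Lemma \ref{spheres}. Attach to each of its loops fixed minimizing geodesics from $p$ to $o$ and from $o$ to $q$. If the resulting map is homotopic to a map into $\Omega_{p,q}^LM$, then the original one is homotopic to a map into $\Omega_{o,o}^{L+2D}M$. Hence
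$$L\ge\frac l3\Bigl(\frac hC-1\Bigr)-2D>l\,e^{\alpha cD}$$
once $D\ge D_0(n)$. This completes the proof.
\end{proof}

\end{document}
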